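\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}

\begin{document}

\title[Optimal sets are Jordan domains]{The optimal sets for the quantitative isoperimetric inequality in the plane are Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar sets which minimize $\delta/\lambda^2$, the isoperimetric deficit divided by the square of the Fraenkel asymmetry. We prove that each of them is connected and simply connected, which settles the topological part of a conjecture of Bianchini, Croce and Henrot. We then show that $\lambda^2\le 3\delta$ for every planar set, so that the best constant lies between $2.5436$ and $3$. The conjecture that it equals $2.5436\ldots$ is not proved here.
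\end{abstract}

\maketitle

\section{Introduction}

A planar set whose perimeter is almost minimal for its area must be close to a disc. To make this precise, let $\Omega\subset\R^2$ be a Borel set of finite positive measure and let $B$ be a disc with $|B|=|\Omega|$. The \emph{isoperimetric deficit} and the \emph{Fraenkel asymmetry} of $\Omega$ are
$$
\delta(\Omega)=\frac{P(\Omega)}{P(B)}-1,\qquad
\lambda(\Omega)=\min_{z\in\R^2}\frac{|\Omega\Delta(z+B)|}{|\Omega|},
$$
where $P$ is De Giorgi's perimeter. The inequality $\lambda^2\le C\delta$ was established in every dimension by Fusco, Maggi and Pratelli \cite{FMP}, and other proofs are in \cite{FiMP,CL1}. Its best constant $C_2^*$ in the plane is given by
$$
\frac1{C_2^*}=c^*:=\inf\{\F(\Omega):\lambda(\Omega)>0\},\qquad
\F(\Omega)=\frac{\delta(\Omega)}{\lambda^2(\Omega)}.
$$
For convex sets this problem was solved by Alvino, Ferone and Nitsch, after work of Campi \cite{Ca}.

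\begin{thm}[\cite{AFN}]\label{AFN}
Every planar convex set satisfies $\delta\ge0.405\,\lambda^2$.
\end{thm}

Their optimal constant is $0.405585\ldots$ For general sets, we shall use the following results of Cicalese and Leonardi and of Bianchini, Croce and Henrot.

\begin{thm}[\cite{CL2,BCH}]\label{known}
The infimum $c^*$ is attained. Up to a null set, each minimizer is a bounded open set whose boundary consists of finitely many disjoint $C^{1,1}$ Jordan curves. Moreover there is a non-convex set, the \emph{mask}, with $\F\approx0.39314$. In particular $c^*\le0.394$.
\end{thm}

Both papers conjecture that the mask is optimal, and this is still listed as open in \cite{GPT}. In \cite[Conjecture 1]{BCH} the question is divided into three statements: an optimal set is connected, it has two perpendicular axes of symmetry, and it has exactly two optimal balls. On its topology, it is shown in \cite[Proposition 4.1]{BCH} that there are at most six components. Disconnected sets are serious competitors: two distant equal discs have $\F\approx0.414$, and three have $\F\approx0.412$. Our first theorem proves the first statement and also excludes holes.

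\begin{thm}\label{main1}
Every minimizer of $\F$ is the interior of a single Jordan curve. Its asymmetry satisfies $3/5<\lambda<7/4$.
\end{thm}

Gambicchia, Pratelli and Torres-Latorre \cite{GPT} recently excluded holes for the analogous problem with the barycentric asymmetry. In that problem connectedness is an assumption, and the reference disc is known in advance.

Our second theorem concerns the value of the constant. Explicit constants can be found in \cite{HHW,FiMP}, and the sharp one for sets converging to a disc is known \cite{CL1,BCH}. To our knowledge, no constant close to the conjectured value $2.5436\ldots$ has been proved for all planar sets.

\begin{thm}\label{main2}
Every Borel set $\Omega\subset\R^2$ of finite positive measure satisfies
$$\lambda^2(\Omega)\le3\,\delta(\Omega).$$
Consequently $2.5436\le C_2^*\le3$.
\end{thm}

These results fall short of the full conjecture. We prove neither the symmetry of the optimal set nor that it has exactly two optimal balls.

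Our starting point is Bonnesen's annular symmetrization \cite{Bo}, which was applied to this problem in \cite{Ca,AFN,CL2}. We make it available for arbitrary Jordan domains by choosing its center on the medial axis. A single disc does not give enough information when the asymmetry is large. In that case we cut the domain along an inscribed disc and apply the symmetrization to three overlapping pieces, each with its own center.

Section \ref{s2} contains these tools. Section \ref{s3} determines the topology of the optimal sets, and Section \ref{s4} proves the explicit inequality. Section \ref{s5} describes what is left of the conjecture. All the numerical values below are values of elementary functions at the indicated points.

\section{Branches of a Jordan domain and annular symmetrization}\label{s2}

Let $B_z$ be the open unit disc centered at $z$. For a set $E$ we put
$$
a(E)=\frac{|E|}{\pi},\qquad p(E)=\frac{P(E)}{2\pi},\qquad
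\mu(E)=\max_z\frac{|E\cap B_z|}{\pi}.
$$
The isoperimetric inequality reads $p\ge\sqrt a$. If $a=1$, then $\delta=p-1$ and $\lambda=2(1-\mu)$.

A \emph{Jordan domain} is the interior of a piecewise $C^1$ Jordan curve. We call it \emph{analytic} if this curve is regular and real analytic. Every Jordan domain can be approximated from inside by analytic ones, with convergence of area and perimeter. It suffices to take the images of concentric discs under a Riemann map.

Let $F$ be an analytic Jordan domain other than a disc. For $z\in F$, let $D_z$ be the largest open disc centered at $z$ and contained in $F$. The \emph{medial axis} $T$ is the set of points $z$ for which $D_z$ is maximal among the discs contained in $F$. We need the following facts from \cite{CCM}.
\begin{itemize}
\item $T$ is a finite tree, and $F=\bigcup_{z\in T}D_z$.
\item For $z\in T$, the set $\partial D_z\cap\partial F$ is finite. The components of $F\setminus\overline{D_z}$, called the \emph{branches} at $z$, are the sets $\bigcup_{w\in\Gamma}D_w\setminus\overline{D_z}$, where $\Gamma$ is a component of $T\setminus\{z\}$.
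\item Each branch is bounded by one arc of $\partial D_z$ and one arc of $\partial F$.
\end{itemize}
Thus, up to null sets, the union of $D_z$ with any family of branches is a Jordan domain. The closures of two branches have finitely many common points. Hence, if $U$ and $U'$ are sets of finite perimeter lying in disjoint families of branches,
\begin{equation}\label{add}
P(D_z\cup U\cup U')=P(D_z\cup U)+P(D_z\cup U')-P(D_z).
\end{equation}

\begin{lemma}\label{prune}
Let $F$ be a finite union of Jordan domains with disjoint closures, containing no disc of radius larger than $\rho$. For $0<v<|F|$ and $\varepsilon>0$ there is $E\subset F$ with
$$|E|=|F|-v,\qquad P(E)\le P(F)-v/\rho+\varepsilon.$$
\end{lemma}

\begin{proof}
By approximation, and by treating the components one after another, we may assume that $F$ is one analytic Jordan domain. Fix $\eta>0$. For a closed subtree $T'$ of $T$, let $F(T')=\bigcup_{z\in T'}D_z$.

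Remove from $T'$ a terminal arc of diameter at most $\eta$, attached at $z$. Let $G$ be the union of $D_z$ and of the discs centered on this arc, so that $|G|\le\pi(\rho+\eta)^2$. The area of $F(T')$ decreases by $|G|-|D_z|$. By \eqref{add}, its perimeter decreases by
$$
P(G)-P(D_z)\ge2\sqrt{\pi|G|}-2\sqrt{\pi|D_z|}\ge\frac{|G|-|D_z|}{\rho+\eta}.
$$
We repeat this operation until the tree is a point, and then shrink the remaining disc. The area varies continuously during the process, so we can stop when it equals $|F|-v$. Choosing $\eta$ small gives the result.
\end{proof}

\begin{lemma}\label{centers}
Let $F$ be an analytic Jordan domain other than a disc.
\begin{enumerate}
\item[(i)] There is $z\in T$ at which every branch has area at most $\frac12|F\setminus D_z|$.
\item[(ii)] There is $z\in T$ such that the closures of two different branches at $z$ contain a point of $\overline F$ at maximal distance from $z$.
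\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails. Then each $z\in T$ has a unique distinguished branch. In case (i) it is the branch of area larger than $\frac12|F\setminus D_z|$. In case (ii) it is the branch whose closure contains all the farthest points.

Let $\Gamma$ be the corresponding component of $T\setminus\{z\}$ and fix $w\in\Gamma$. For $z'\in T$ close to $z$, consider the branch at $z'$ determined by $w$. It contains the distinguished branch at $z$, except for a part in a small neighborhood of $D_z$. By continuity of the areas, or by upper semicontinuity of the set of farthest points, it is the distinguished branch at $z'$.

Each edge of $T$ thus receives an orientation, and exactly one edge is oriented away from each vertex. Following these edges we obtain an infinite path which never turns back. This is impossible in a finite tree.
\end{proof}

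As in \cite{BCH}, we set
$$g(t)=t-\sin t\cos t,\qquad h(t)=\frac{g(t)}{\sin^2t}=-(t\cot t)'.$$
The Taylor coefficients of $1-t\cot t$ are nonnegative. Hence $h$ is an odd increasing bijection from $(-\pi,\pi)$ onto $\R$, it is convex on $[0,\pi)$, and $h'\ge2/3$. Since $h(\pi/2)=\pi/2$ and $h'(\pi/2)=2$,
\begin{equation}\label{hh}
h(t)\le t,\qquad h(\tfrac\pi2+t)\ge\tfrac\pi2+2t\qquad(0\le t<\tfrac\pi2).
\end{equation}
A circular arc with chord $2r$ and signed half-angle $\alpha$ bounds, together with its chord, the signed area $S=r^2h(\alpha)$. We denote half of its length by
$$L(r,S)=\frac{r\alpha}{\sin\alpha}.$$
By the solution of Dido's problem, every curve with the same chord and the same signed area has length at least $2L(r,S)$. The function of $t$ below is concave, with a critical point at $t=\alpha$, so that
\begin{equation}\label{dual}
L(r,S)^2=\max_{|t|<\pi}\bigl(r^2\,t\cot t+tS\bigr).
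\end{equation}
It follows that
\begin{equation}\label{der}
\partial_rL=\cos\alpha,\qquad\partial_SL=\frac{\sin\alpha}{2r},\qquad
\partial_S^2L=\frac{\cos\alpha}{2r^3h'(\alpha)}.
\end{equation}
From now on, $x=\cos\theta$ and $y=\sin\theta$.

\begin{prop}\label{sym}
Let $F$ be an analytic Jordan domain with $\mu(F)<\min\{a(F),1\}$. There exist $\theta\in(0,\pi/2)$ and $0<\psi\le\pi\mu(F)$ such that $P(F)\ge4(L_1+L_2)$, where
$$
L_1=L\Bigl(x,\ \theta+xy-\frac\psi2\Bigr),\qquad
L_2=L\Bigl(y,\ g(\theta)+\frac{|F|-\psi}2\Bigr).
$$
\end{prop}

\begin{proof}
The assumption excludes discs. Use polar coordinates centered at the point $z$ of Lemma \ref{centers}(ii), and let $\psi=|F\cap B_z|$. Let $R_0$ be the radius of $D_z$ and $R_1$ the maximal distance from $z$ to $\overline F$. Then $R_0<1<R_1$.

For $R_0<R<R_1$, the circle of radius $R$ meets two different branches. Except for finitely many $R$, it therefore crosses $\partial F$ transversally at $n(R)\ge4$ points, with polar angles $\theta_j(R)$. Let $4\Theta(R)$ be the angular measure of its intersection with $F$. Then $\Theta$ is continuous, $\Theta(R_0)=\pi/2$, $\Theta(R_1)=0$ and $4|\Theta'|\le\sum_j|\theta_j'|$. By the triangle inequality,
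$$
P(F)=\int_{R_0}^{R_1}\sum_{j=1}^{n(R)}\sqrt{1+R^2\theta_j'^2}\,dR
\ge4\int_{R_0}^{R_1}\sqrt{1+R^2\Theta'^2}\,dR.
$$
The last integral is the length of the curve with polar coordinates $(R,\Theta(R))$. Put $\theta=\Theta(1)$.

The part $R\le1$ of this curve, together with its reflection in the vertical axis, has chord $2x$. The signed area between it and the chord is $\theta+xy-\psi/2$, because $\theta+xy$ is the area of the upper half-disc below the chord. The part $R\ge1$, together with its reflection in the horizontal axis, has chord $2y$ and signed area $g(\theta)+(|F|-\psi)/2$. We conclude by Dido's inequality.
\end{proof}

\begin{lemma}\label{inner}
If $0\le\psi\le\pi/2$, then $L_1^2\ge1-\psi^2/10.4$ for every $\theta\in(0,\pi/2)$.
\end{lemma}

\begin{proof}
The choice $t=\theta$ in \eqref{dual} gives
$$L_1^2\ge U(\theta):=\theta\cot\theta+\theta^2-\theta\psi/2.$$
By \eqref{hh}, $U'(\theta)\ge\theta-\pi/4$, so $U$ attains its minimum in $[0,\pi/4]$. On this interval $\theta\cot\theta\ge1-0.35\,\theta^2$, since $(1-\theta\cot\theta)/\theta^2$ is increasing and is less than $0.35$ at $\pi/4$. It remains to minimize $1+0.65\,\theta^2-\theta\psi/2$.
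\end{proof}

The next estimate applies to domains of various areas. We shall use it both for connected components and for unions of branches.

\begin{prop}\label{piece}
Let $(\mu_0,v_0,\kappa)$ be one of the triples
$$(\tfrac12,\tfrac13,0.59),\qquad(0.465,\tfrac23,0.59),\qquad(\tfrac38,\tfrac23,0.6).$$
If a Jordan domain $F$ and a number $\mu$ satisfy $\mu(F)\le\mu\le\mu_0$ and $0<a(F)-\mu\le v_0$, then
$$p(F)\ge\kappa+\sqrt{a(F)-\mu}.$$
\end{prop}

\begin{proof}
We may assume that $F$ is analytic, and we apply Proposition \ref{sym}. Let $V=\pi(a(F)-\mu)$ and $V_0=\pi v_0$. The choice $t=\pi/2$ in \eqref{dual} and the concavity of the square root give
$$4L_2\ge2\sqrt{\pi(V+2g(\theta))}\ge2\sqrt{\pi V}+G(\theta),$$
where
$$G(\theta)=2\sqrt{\pi(V_0+2g(\theta))}-2\sqrt{\pi V_0}.$$
Define $\theta_0\in(0,\pi/6)$ by $\sin\theta_0=\pi\mu_0/\sqrt{10.4}$. We have $L_1\ge\cos\theta$, and $L_1\ge\cos\theta_0$ by Lemma \ref{inner}.

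The function $G$ is increasing. The function $4\cos\theta+G(\theta)$ is decreasing on $[0,\theta_0]$, because
$$G'(\theta)\le4\sqrt3\,\sin^2\theta\le4\sin\theta$$
there. Whatever the value of $\theta$, we obtain
$$P(F)\ge2\sqrt{\pi V}+4\cos\theta_0+G(\theta_0).$$
For the three triples, $4\cos\theta_0+G(\theta_0)$ exceeds $3.77$, $3.72$ and $3.80$ respectively. Each of these numbers is larger than the corresponding $2\pi\kappa$.
\end{proof}

\section{Topology of the optimal set}\label{s3}

In this section $\Omega$ is a minimizer of $\F$ of area $\pi$, and
$$
\mu=\mu(\Omega),\qquad\xi=1-\mu=\frac{\lambda(\Omega)}2,\qquad q=p(\Omega)=1+4c^*\xi^2.
$$
By Theorem \ref{known}, $4c^*\le1.576$, so that $q\le\bar q:=1+1.576\,(1-\mu)^2$.

Let $E$ be a set with $\mu<a(E)\le1$ and $\mu(E)\le\mu$. A disc of area $|E|$ is contained in a unit disc, so $\lambda(E)\ge2(1-\mu/a(E))$. The definition of $c^*$ gives
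\begin{equation}\label{scale}
p(E)\ge\sqrt{a(E)}\,\Bigl(1+4c^*\Bigl(1-\frac\mu{a(E)}\Bigr)^2\Bigr).
\end{equation}

We say that a connected component $\omega$ of $\Omega$ is \emph{costly} if $p(\omega)>q\,a(\omega)$. Since $p$ and $a$ are additive over the components, at least one component is not costly.

\begin{lemma}\label{small}
Every component $\omega$ with $a(\omega)\le\mu$ is costly.
\end{lemma}

\begin{proof}
We have $p(\omega)\ge a(\omega)/\sqrt\mu$, so it suffices to prove that $\bar q\sqrt\mu<1$. With $t=\sqrt\mu$, this is equivalent to
$$1.576\,t(1-t)(1+t)^2<1.$$
The maximum of $t(1-t)(1+t)^2$ on $[0,1]$ is attained at $(1+\sqrt{17})/8$ and is less than $0.62$.
\end{proof}

\subsection{An upper bound for the asymmetry}

\begin{prop}\label{thin}
The minimizer satisfies $\lambda(\Omega)<7/4$.
\end{prop}

\begin{proof}
Assume that $\mu\le1/8$. Let $\omega$ be a component with $a(\omega)>\mu$, and fix $z\in\omega$. Since $\omega$ is connected and is not contained in $B_z$, it meets every circle with center $z$ and radius $R<1$.

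Let $s$ be the measure of the set of radii $R<1$ whose circle lies in $\omega$. Then $s^2\le\mu$. Almost every other circle meets $\partial\omega$ at least twice. Hence the radial variation of $\partial\omega\cap B_z$ is at least $2(1-s)$.

Some circle with radius in $[s,1)$ lies in $\overline\omega$. Therefore a ray from $z$ either meets $\partial\omega$ at a distance in $[s,1)$, or stays in $\omega$ at all these distances. The rays of the second kind have angular measure at most $2\pi\mu/(1-s^2)\le2\pi/7$. Thus the variation of $\partial\omega\cap B_z$ in the angular direction is at least $12\pi s/7\ge5s$. Combining the two estimates,
$$
\mathcal H^1(\partial\omega\cap B_z)\ge\sqrt{4(1-s)^2+25s^2}\ge\frac{10}{\sqrt{29}}>1.85.
$$
By Fubini's theorem,
$$
1.85\,|\omega|\le\int_\omega\mathcal H^1(\partial\omega\cap B_z)\,dz
=\int_{\partial\omega}|\omega\cap B_w|\,d\mathcal H^1(w)\le\pi\mu P(\omega).
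$$
Hence $p(\omega)\ge0.294\,a(\omega)/\mu$. The product $\mu\bar q$ is increasing on $[0,1/8]$ and is less than $0.276$ at $\mu=1/8$. So $\omega$ is costly. By Lemma \ref{small} all the components are then costly, a contradiction.
\end{proof}

\subsection{The optimal set has no holes}

\begin{prop}\label{holes}
Each component of $\Omega$ is a Jordan domain.
\end{prop}

\begin{proof}
Let $H$ be the union of the bounded components of $\R^2\setminus\overline\Omega$, and assume that $u=a(H)>0$. Filling $H$, we obtain a finite union $\widehat\Omega$ of Jordan domains with disjoint closures. It satisfies
$$
a(\widehat\Omega)=1+u,\qquad p(\widehat\Omega)=q-p(H)\le q-\sqrt u,\qquad
\mu(\widehat\Omega)\le\mu+u.
$$
Recall that $\xi<7/8$ by Proposition \ref{thin}.

If $u\ge\xi$, the isoperimetric inequality gives
$$q\ge\sqrt\xi+\sqrt{1+\xi}\ge1+1.41\,\xi.$$
This is impossible, since $q\le1+1.576\,\xi^2<1+1.38\,\xi$.

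If $u<\xi$, then $\mu+u<1$, and $\widehat\Omega$ contains no disc of radius larger than $\sqrt{\mu+u}$. By Lemma \ref{prune} we can remove from it the area $\pi u$ and obtain a set $E$ of area $\pi$ with $\lambda(E)\ge2(\xi-u)$. Using $\F(E)\ge c^*$ and letting $\varepsilon\to0$, we find
$$
1+4c^*(\xi-u)^2\le q-\sqrt u-\frac u{2\sqrt{\mu+u}}.
$$
After division by $u$, this implies
$$
\frac1{\sqrt u}+\frac1{2\sqrt{\mu+u}}\le1.576\,(2\xi-u).
$$
By convexity, $1/(2\sqrt t)\ge(3-t)/4$ for $t>0$. With $t=1-\xi+u$ we get
$$
\frac1{\sqrt u}+1.326\,u+\frac12\le2.902\,\xi<2.54.
$$
By the inequality of arithmetic and geometric means, the left-hand side is at least $3(1.326/4)^{1/3}+1/2>2.57$. This contradiction shows that $H$ is empty.
\end{proof}

\subsection{The optimal set is connected}

\begin{lemma}\label{medium}
If $\mu\le1/2$, every component $\omega$ with $\mu<a(\omega)\le\mu+1/3$ is costly.
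\end{lemma}

\begin{proof}
Write $a(\omega)=\mu+s^2$. Differentiation shows that the three functions
$$(2\bar q-1)(\mu+0.04),\qquad\bar q\,(\mu+0.04),\qquad\bar q\,(\mu+\tfrac13)$$
are increasing for $0\le\mu\le1/2$. At $\mu=1/2$ they are less than $0.97$, $0.76$ and $1.162$ respectively.

Assume that $s\le0.2$. The Jordan domain $\omega$ neither contains a unit disc nor is contained in one. Bonnesen's inequality states that $rP(\omega)\ge|\omega|+\pi r^2$ for all $r$ between the inradius and the circumradius \cite{Os}. With $r=1$ it gives
$$2p(\omega)\ge1+a(\omega)>2\bar q\,a(\omega).$$

Assume now that $0.2\le s\le1/\sqrt3$. By Proposition \ref{piece},
$$p(\omega)-q\,a(\omega)\ge0.59+s-\bar q\,(\mu+s^2).$$
The right-hand side is concave in $s$. It is positive at both endpoints, because $0.79>0.76$ and $0.59+1/\sqrt3>1.167$.
\end{proof}

\begin{lemma}\label{large}
If $\mu\le1/3$, every component $\omega$ with $\mu+1/3<a(\omega)<1$ is costly.
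\end{lemma}

\begin{proof}
Let $\Phi(t)=\sqrt t\,(1+4c^*(1-t)^2)$ and $\tau=\mu/a(\omega)$, so that $\mu<\tau<1/2$. By \eqref{scale},
$$\frac{p(\omega)}{a(\omega)}\ge\frac{\Phi(\tau)}{\sqrt\mu},\qquad\text{while}\qquad q=\frac{\Phi(\mu)}{\sqrt\mu}.$$
The derivative $\Phi'$ has the sign of $1+4c^*(1-t)(1-5t)$. This expression decreases on $[0,1/2]$ and is positive at $t=1/3$. Moreover
$$\Phi(\tfrac12)=\frac{1+c^*}{\sqrt2}>\frac{1+16c^*/9}{\sqrt3}=\Phi(\tfrac13),$$
since $c^*\le0.394$. Hence $\Phi(\tau)>\Phi(\mu)$.
\end{proof}

\begin{prop}\label{conn}
The minimizer $\Omega$ is connected.
\end{prop}

\begin{proof}
Assume that it is not. Let $\omega$ be a component which is not costly, and let $u=1-a(\omega)>0$. By Lemmas \ref{small}, \ref{medium} and \ref{large}, we have $u<\xi$, and one of the following holds:
$$\text{(a) }\ \xi<\tfrac12,\qquad\qquad\text{(b) }\ \tfrac12\le\xi<\tfrac23\ \text{ and }\ u<\tfrac13.$$
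We apply \eqref{scale} to $\omega$ and the isoperimetric inequality to $\Omega\setminus\omega$. This gives
\begin{equation}\label{two}
\sqrt u+\sqrt{1-u}-1\le4c^*D(\xi,u),\qquad
D(\xi,u)=\xi^2-\frac{(\xi-u)^2}{(1-u)^{3/2}}.
\end{equation}

In case (a), put $w=u(1-u)\le1/4$. Then $D\le u(2\xi-u)\le w$. On the other hand, the left-hand side of \eqref{two} equals
$$\sqrt{1+2\sqrt w}-1\ge2(\sqrt2-1)\sqrt w\ge1.65\,w.$$
This contradicts $4c^*\le1.576$.

In case (b), $D$ is nondecreasing in $\xi$ up to $2/3$, because
$$\xi-u\le\xi\,(1-\tfrac32u)\le\xi(1-u)^{3/2}.$$
The function $D(2/3,u)$ is convex for $0\le u\le1/3$. Indeed its second derivative has the sign of $3b^2+6b-5$, where $b=1-u\ge2/3$. It vanishes at $u=0$ and is less than $0.241$ at $u=1/3$. So the right-hand side of \eqref{two} is at most $1.14\,u$. The left-hand side is concave, vanishes at $u=0$ and exceeds $0.393$ at $u=1/3$. It is therefore at least $1.17\,u$, and we reach a contradiction again.
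\end{proof}

\section{An explicit constant}\label{s4}

We can now restrict our attention to Jordan domains with asymmetry less than $7/4$. We divide this range at $\lambda=1.07$.

\subsection{Small asymmetry}

\begin{prop}\label{low}
Let $(c,\lambda_1)$ be $(2/5,3/5)$ or $(1/3,1.07)$. Every Jordan domain satisfies $\delta\ge c\min\{\lambda,\lambda_1\}^2$.
\end{prop}

\begin{proof}
We may assume that the domain is analytic, has area $\pi$, and is not a disc. In Proposition \ref{sym}, write $\psi=\pi(1-t/2)$, where $\lambda\le t<2$. Then $P\ge4\ell(\theta,t)$, with
$$
\ell(\theta,t)=L_1+L_2
=L\Bigl(x,\frac{\pi t}4-g\bigl(\tfrac\pi2-\theta\bigr)\Bigr)+L\Bigl(y,\frac{\pi t}4+g(\theta)\Bigr).
$$
This function extends continuously to $[0,\pi/2]\times[0,2)$, and $\ell(\theta,0)=\pi/2$. It is enough to prove that
\begin{equation}\label{goal}
\ell(\theta,t)\ge\frac\pi2\bigl(1+c\min\{t,\lambda_1\}^2\bigr).
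\end{equation}
For $t>0$, let $\alpha$ and $\gamma$ be the half-angles of the two arcs:
\begin{equation}\label{angles}
x^2h(\alpha)+g(\tfrac\pi2-\theta)=\frac{\pi t}4=y^2h(\gamma)-g(\theta).
\end{equation}
These equations imply $\gamma>\theta$ and $\alpha>\theta-\pi/2$. Moreover $\alpha<\theta+\pi/2$, since otherwise $\pi t/4\ge g(\frac\pi2+\theta)+g(\frac\pi2-\theta)=\pi$. By \eqref{der},
\begin{equation}\label{dth}
\partial_\theta L_1=-\cos(\tfrac\pi2+\alpha-\theta),\qquad\partial_\theta L_2=\cos(\gamma-\theta).
\end{equation}

\emph{Step 1: minimization in $\theta$.} Fix $0<t<2$. As $\theta\to0$ we have $\gamma\to\pi$, and $\alpha$ has a negative limit. As $\theta\to\pi/2$ we have $\alpha\to\pi$. By \eqref{dth}, every minimum point of $\ell(\cdot,t)$ is therefore interior. Both angles in \eqref{dth} lie in $(0,\pi)$, so at such a point
$$\gamma=\frac\pi2+\alpha.$$

If $\alpha\le0$, the two arcs and their mirror images bound a centrally symmetric convex set $K$, with area $\pi$ and perimeter $4\ell$. By the Brunn--Minkowski inequality, the concentric unit disc maximizes the overlap with $K$. Hence $\lambda(K)=t$, and \eqref{goal} follows from Theorem \ref{AFN}.

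If $\alpha>0$, we eliminate $t$ from \eqref{angles} and obtain
$$
\Bigl(h(\tfrac\pi2+\alpha)-\frac\pi2\Bigr)\tan^2\theta+2\tan\theta=h(\alpha)+\frac\pi2.
$$
By \eqref{hh}, $2\alpha\tan^2\theta+2\tan\theta\le\alpha+\pi/2$. This forces $\tan\theta<\pi/4$. Thus, if \eqref{goal} fails at a minimum point of $\ell(\cdot,t)$, then at that point
\begin{equation}\label{bad}
\gamma>\frac\pi2,\qquad\theta<\theta_1:=\arctan\frac\pi4,\qquad x^3>0.486.
\end{equation}

\emph{Step 2: the case $t\ge\lambda_1$.} Consider first $(c,\lambda_1)=(2/5,3/5)$. By Step 1 we may assume that $\theta<\theta_1$. By \eqref{dual},
$$\ell\ge x+\sqrt{\tfrac\pi2\bigl(g(\theta)+\tfrac{3\pi}{20}\bigr)}.$$
The right-hand side decreases as long as $\frac\pi2y^2-g(\theta)<3\pi/20$. This holds on $[0,\theta_1]$, where $\frac\pi2y^2-g(\theta)$ is increasing and less than $0.42$. Evaluating at $\theta_1$, we find
$$\ell>1.7978>\frac\pi2(1+c\lambda_1^2).$$

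Consider now $(c,\lambda_1)=(1/3,1.07)$. Here $\psi\le0.465\,\pi$, so Lemma \ref{inner} gives $L_1>0.891$. By \eqref{dth}, $L_2$ attains its minimum in $\theta$ at an interior point where $\gamma=\theta+\pi/2$. At that point
$$
L_2=(\theta+\tfrac\pi2)\tan\theta,\qquad
\frac{\pi t}4=(\theta+\tfrac\pi2)\tan^2\theta+\tan\theta-\theta.
$$
Both expressions increase with $\theta$. At $\theta=0.545$, the second is less than $0.839<\pi\lambda_1/4$ and the first exceeds $1.282$. Hence $L_2>1.282$ for all $\theta$, and
$$\ell>2.173>\frac\pi2(1+c\lambda_1^2).$$

\emph{Step 3: the case $t<\lambda_1$.} Suppose that $\ell-\frac\pi2(1+ct^2)$ has a negative minimum on $[0,\pi/2]\times[0,\lambda_1]$. By Step 2, it is attained at a point with $0<t<\lambda_1$, and \eqref{bad} holds there. By \eqref{der} and $h'\ge2/3$,
$$
\partial_t^2\ell=\frac{\pi^2}{16}\Bigl(\frac{\cos\alpha}{2x^3h'(\alpha)}+\frac{\cos\gamma}{2y^3h'(\gamma)}\Bigr)
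\le\frac{3\pi^2}{64\cdot0.486}<\frac\pi3\le\pi c.
$$
This contradicts the second order condition at a minimum, and \eqref{goal} is proved.
\end{proof}

The four-arc competitors of this proof are those of the rearrangement in \cite[Section 2]{BCH}. Step 3 is close to the second order argument used in \cite[Section 4]{BCH} for sets with a single optimal ball.

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{holes} and \ref{conn}, a minimizer is a Jordan domain. Its asymmetry is less than $7/4$ by Proposition \ref{thin}. It is larger than $3/5$ by Proposition \ref{low}, since $c^*<2/5$.
\end{proof}

\subsection{Large asymmetry}

\begin{prop}\label{high}
Every analytic Jordan domain $F$ with $1.07\le\lambda(F)\le7/4$ satisfies $\delta(F)\ge\lambda^2(F)/3$.
\end{prop}

\begin{proof}
Let $|F|=\pi$, and write $p$, $\mu$, $\lambda$ for $p(F)$, $\mu(F)$, $\lambda(F)$. Let $z$ be given by Lemma \ref{centers}(i). Let $\rho$ be the radius of $D_z$, so that $\rho^2\le\mu$, and put $w=1-\rho^2$.

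We divide the branches at $z$ into three groups, one of which may be empty. Add branches to the first group as long as its area stays at most $\pi w/2$. Let the next branch form the second group, and let the remaining ones form the third. Denote by $U_j$ the union of the $j$-th group and put $v_j=a(U_j)$. Then
\begin{equation}\label{tri}
v_1+v_2+v_3=w,\qquad0\le v_j\le w/2.
\end{equation}
Let $Q_j$ be the Jordan domain obtained from $F$ by deleting $U_j$. It satisfies $a(Q_j)=1-v_j$ and $\mu(Q_j)\le\mu$. We shall use the elementary inequality
\begin{equation}\label{cs}
\sqrt{X+\rho^2/2}\ge\sqrt{X/2}+\rho/2\qquad(X\ge0).
\end{equation}

\emph{Case 1: $1.07\le\lambda\le4/3$.} Each branch belongs to exactly two of the domains $Q_j$, and $D_z$ belongs to all three. By \eqref{add},
$$p(Q_1)+p(Q_2)+p(Q_3)=2p+\rho.$$
Since $1/3\le\mu\le0.465$, we have $0<a(Q_j)-\mu\le2/3$. So Proposition \ref{piece} applies to each $Q_j$, with $\kappa=0.59$, and with $\kappa=0.6$ if $\lambda\ge5/4$. It gives
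$$2p\ge3\kappa+\sum_{j=1}^3\sqrt{1-\mu-v_j}-\rho.$$
The sum is a concave function on the triangle \eqref{tri}, whose vertices are the permutations of $(w/2,w/2,0)$. It is therefore at least
$$\sqrt{1-\mu}+2\sqrt{\tfrac12-\mu+\tfrac{\rho^2}2}.$$
By \eqref{cs}, the radius $\rho$ disappears from the estimate:
$$p\ge\frac{3\kappa}2+\frac12\sqrt{\frac\lambda2}+\frac12\sqrt{\lambda-1}.$$
The right-hand side minus $1+\lambda^2/3$ is concave in $\lambda$. For $\kappa=0.59$ it exceeds $0.001$ at $\lambda=1.07$ and $0.009$ at $\lambda=5/4$. For $\kappa=0.6$ it is again positive at $\lambda=5/4$, and it exceeds $0.004$ at $\lambda=4/3$. This settles Case 1.

\emph{Case 2: $4/3\le\lambda\le7/4$.} Now $1/8\le\mu\le1/3$. Relabel the groups so that $v_1\ge w/3$, and let $Q$ be the Jordan domain formed by $D_z$ and $U_1$. By \eqref{add},
$$p=p(Q)+p(Q_1)-\rho.$$
The number $A=v_1+\rho^2/2$ lies in $[1/3,1/2]$, and
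$$a(Q)=A+\frac{\rho^2}2,\qquad a(Q_1)=1-A+\frac{\rho^2}2.$$
Since $\rho^2\le\mu$, both areas belong to $(\mu,\mu+2/3]$. Proposition \ref{piece}, inequality \eqref{cs} and concavity in $A$ give
$$
p\ge1.2+\sqrt{\frac{A-\mu}2}+\sqrt{\frac{1-A-\mu}2}
\ge1.2+\sqrt{\frac16-\frac\mu2}+\sqrt{\frac13-\frac\mu2}.
$$
The last expression minus $1+\frac43(1-\mu)^2$ is concave in $\mu$. It exceeds $0.015$ at $\mu=1/3$ and $0.02$ at $\mu=1/8$. Hence $p\ge1+\lambda^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Omega$ be a minimizer of $\F$. By Theorem \ref{main1}, it is a Jordan domain with $\lambda(\Omega)<7/4$. Approximate it by analytic Jordan domains. Their deficits and asymmetries converge to those of $\Omega$, and eventually each of them satisfies $\delta\ge\lambda^2/3$ by Proposition \ref{low} or Proposition \ref{high}. Hence $c^*\ge1/3$, that is, $C_2^*\le3$. The lower bound for $C_2^*$ is given by the mask.
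\end{proof}

\section{Back to the conjecture on the optimal set}\label{s5}

By Theorem \ref{main1}, the optimality of the mask only has to be checked among domains bounded by one $C^{1,1}$ Jordan curve, with asymmetry between $3/5$ and $7/4$. Two of the three statements in \cite[Conjecture 1]{BCH} remain open: the existence of two perpendicular axes of symmetry, and the fact that there are exactly two optimal balls. As explained in \cite[Section 5]{BCH}, they would reduce the problem to a minimization in two variables.

Proposition \ref{sym} tests a domain against one disc at a time, whereas an optimal set has at least two optimal balls \cite[Proposition 4.1]{BCH}. We therefore expect that closing the gap between $2.5436$ and $3$ requires an estimate involving two overlapping discs simultaneously.

\end{document}
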